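\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Locally Correctable Matroids]{Locally Correctable Matroids and the Limits of the Entropy Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\LP}{\mathrm{LP}^{\mathrm{entropy}}}

\begin{document}

\begin{abstract}
For every fixed $q\geq 3$ we construct matroids on $n$ points, of rank $\Omega(n^{1-1/(q-1)}/\log n)$, in which each point is spanned by $\lfloor (n-1)/q\rfloor$ disjoint sets of size $q$. Hence the entropy method proposed by Dvir, Gopi, Gu and Wigderson cannot improve the Katz--Trevisan bound for locally correctable codes by any power of $n$. This remains true if the method is strengthened by all information inequalities and all linear rank inequalities in $n^{o(1)}$ variables, together with $n^{o(1)}$ successive uses of the copy lemma and of common information. We prove corresponding results for locally decodable codes and private information retrieval.
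\end{abstract}

\maketitle

\section{Introduction}

This paper determines, up to logarithmic factors, the best bound on the dimension of a locally correctable code that can be proved from Shannon's inequalities for the entropies of its coordinates. We also show that the standard ways of going beyond these inequalities give no polynomial improvement, unless they are used with polynomially many variables or for polynomially many rounds.

A code of length $n$ is $q$-locally correctable if each coordinate can be recovered from any one of $\delta n$ disjoint sets of $q$ other coordinates. For fixed $q\geq 3$ and $\delta>0$, a refinement of the argument of Katz and Trevisan \cite{KT,IS} bounds the dimension of such a code, over any alphabet, by $\widetilde{O}(n^{1-1/(q-1)})$. Reed--Muller codes achieve only a power of $\log n$.

In \cite{DGGW}, Dvir, Gopi, Gu and Wigderson showed that no better exponent can be obtained by finding a small set of coordinates from which the recovery rules determine all the others. They then introduced a stronger tool, a linear program $\LP$ whose constraints are the recovery rules and Shannon's inequalities. They found systems of rules on which it beats the spanning argument by a polynomial factor, and offered these as evidence that it can prove polynomially better bounds for locally correctable codes.

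We show that it cannot. The main theorems are stated in Section \ref{statements}. For recovery sets chosen at random, we construct a matroid which obeys all the recovery rules and has rank of order
\[
\frac{n^{1-1/(q-1)}}{\log n}.
\]
Its rank function is a feasible point of the linear program. With $\lceil\log n\rceil$ queries the same construction has rank proportional to $n$.

One might hope to do better with more inequalities. Entropy satisfies infinitely many that are not of Shannon type, and these are usually derived by the copy lemma; for linear codes one may also use common information. Our construction allows for all of this. At the cost of dividing the rank by $m+t$, the matroid admits any $t$ successive copy or common information steps, and the result still satisfies every linear rank inequality in $m$ variables. Each variable may stand for an arbitrary set of coordinates, and each copy step may duplicate everything constructed so far.

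The same method applies to locally decodable codes. Suppose a code symbol is $b$ times as long as a message symbol. If $b\geq \log n$, we find that the original bound $O(bn^{1-1/q})$ of \cite{KT} is the best that Shannon's inequalities can prove, up to a constant factor. This holds even for $q=2$. For two-server private information retrieval from $k$ bits, the corresponding limit is a lower bound of $(4+o(1))\log k$ on the communication.

We construct polymatroids, not codes. Much stronger bounds are known under extra hypotheses: over small alphabets \cite{KdW}, for linear codes over the reals \cite{DSW}, and for binary linear codes \cite{KM}. Those proofs use the size of the alphabet or properties of the field, which the arguments considered here do not see.

The paper is arranged as follows. Section \ref{background} reviews polymatroids and local codes of both kinds, and makes precise which proofs we rule out. Section \ref{plan} defines a `pseudo-code', an object which looks like a linear code on every small set of coordinates. In Section \ref{models} we show that truncating a pseudo-code gives a polymatroid which withstands many extension steps. In Section \ref{expansion} we obtain pseudo-codes from expanding systems of equations with general coefficients. Section \ref{finish} checks the expansion for random recovery sets and completes the proofs.

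The closest earlier result is the barrier of \cite{DGGW}, which also uses random recovery sets; see \cite{AG} for a related rank bound. Since $\LP$ can be polynomially smaller than the size of a spanning set, that barrier says nothing about entropy. Limits on proofs by information inequalities are known for secret sharing \cite{Csirmaz,BO,MPY}. Several ideas below come from elsewhere. Keeping only the short consequences of an expanding linear system is the method of Grigoriev \cite{Grig} and Schoenebeck \cite{Schoen} in proof complexity. Measuring dimension as the number of points minus the number of relations is Hrushovski's predimension \cite{Hru}, and Balcan and Harvey \cite{BH} build matroids from expanders by truncation.

\section{Background Material}\label{background}

Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. We fix an algebraically closed field $\F$, of any characteristic. A property of \emph{general} points of an affine space is one which holds on a non-empty Zariski open subset.

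\subsection{Polymatroids and entropy}

\begin{definition}
A \emph{polymatroid} on a finite set $E$ is a real function $f$ on the subsets of $E$ such that $f(\emptyset)=0$, $f(A)\leq f(B)$ for $A\subseteq B$, and
\[
f(A)+f(B)\geq f(A\cup B)+f(A\cap B)
\]
for all $A,B$. Its \emph{rank} is $f(E)$. It is a \emph{matroid} if it takes integer values and is at most $1$ on points. A set $S$ \emph{spans} a point $e$ if $f(S\cup\{e\})=f(S)$.
\end{definition}

These conditions are Shannon's inequalities, and the joint entropies of any family of random variables satisfy them. So do the dimensions of sums of subspaces of a vector space. Submodularity shows that adding to $S$ all the points which it spans does not change $f(S)$.

\subsection{Local correction and local decoding}

As in \cite{DGGW}, we consider codes in which each recovery set gives the correct value without error.

\begin{definition}
A \emph{$q$-correction scheme} on $[n]$ consists of a family $M_i$ of disjoint $q$-subsets of $[n]\setminus\{i\}$, for each $i\in[n]$. It has \emph{tolerance} $\delta$ if $|M_i|\geq\delta n$ for all $i$. A polymatroid $f$ on $[n]$ \emph{obeys} the scheme if $f(\{i\})\leq 1$ and every $S\in M_i$ spans $i$, for all $i$.
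\end{definition}

If a code $C\subseteq\Sigma^n$ can be corrected using the sets $M_i$, then the entropies of the coordinates of a random codeword, divided by $\log|\Sigma|$, obey the scheme. The rank of this polymatroid is the dimension $\log|C|/\log|\Sigma|$ of the code. The number $\LP$ of \cite{DGGW} is the largest rank of a polymatroid obeying the scheme.

\begin{theorem}[\cite{DGGW}]\label{upper}
Fix $q\geq 3$ and $\delta>0$. Every $q$-correction scheme on $[n]$ of tolerance $\delta$ has $\LP\leq n^{1-1/(q-1)}(\log n)^{O(1)}$.\hfill$\Box$
\end{theorem}

For decoding we use schemes of a special form, which also describe private information retrieval. This only strengthens our existence theorem.

\begin{definition}
Let $Q=[q]\times[n]$. A \emph{$(q,k,n)$-decoding scheme} consists, for each $i\in[k]$, of a partition $M_i$ of $Q$ into $n$ sets, each having one point in every row $\{j\}\times[n]$. A polymatroid $f$ on $[k]\sqcup Q$ \emph{obeys it with symbol size $b$} if:
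\begin{enumerate}
\item[(i)] $f(I)=|I|$ for all $I\subseteq[k]$;
\item[(ii)] $f(\{x\})\leq b$ for all $x\in Q$;
\item[(iii)] every $S\in M_i$ spans $i$, for all $i\in[k]$.
\end{enumerate}
\end{definition}

Here $[k]$ indexes the symbols of a uniformly random message, and $Q$ indexes the symbols of its encoding.

\begin{proposition}[cf.\ \cite{KT}]\label{kt}
If some polymatroid obeys a $(q,k,n)$-decoding scheme with symbol size $b$, then $k\leq 2qb\,n^{1-1/q}$.
\end{proposition}

\begin{proof}
Form $T\subseteq Q$ by keeping each point independently with probability $n^{-1/q}$. Let $I$ be the set of $i\in[k]$ such that $T$ contains a member of $M_i$. Each $i$ lies in $I$ with probability $1-(1-1/n)^n\geq 1/2$. Now take expectations in $|I|=f(I)\leq f(T)\leq b|T|$.
\end{proof}

\subsection{Beyond Shannon's inequalities}\label{beyond}

Stronger arguments adjoin new variables before applying Shannon's inequalities. There are two standard ways to do so.

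\begin{definition}\label{steps}
Let $f$ be a polymatroid on $E$.
\begin{enumerate}
\item[(i)] A \emph{common information extension} for $A,B\subseteq E$ is a polymatroid $f'$ on $E\sqcup\{z\}$, extending $f$, in which $A$ and $B$ both span $z$ and
\[
f'(\{z\})=f(A)+f(B)-f(A\cup B).
\]
\item[(ii)] Let $E^*=\{e^*:e\in E\}$ be a disjoint copy of $E$. A \emph{copy extension} over $Y\subseteq E$ is a polymatroid $f'$ on $E\sqcup E^*$, extending $f$ and invariant under the exchange of $E$ with $E^*$, in which $\{y\}$ spans $y^*$ for each $y\in Y$ and
\[
f'(E\cup E^*)=2f(E)-f(Y).
\]
\end{enumerate}
\end{definition}

Random variables always have copy extensions: take two samples which agree on $Y$ and are conditionally independent given $Y$. This is the copy lemma \cite{ZY,Matus,DFZ}. Subspace arrangements have extensions of both kinds, the common information being an intersection of subspaces \cite{HRSV}.

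\begin{definition}[cf.\ \cite{BBFP} for iterated common information]\label{mt}
Let $m\geq 3$. A polymatroid $f$ on $E$ is \emph{$(m,0)$-linear} if, for any $A^1,\ldots,A^m\subseteq E$, there are subspaces $W_1,\ldots,W_m$ of a finite-dimensional $\F$-vector space with
\[
f\Big(\bigcup_{i\in I}A^i\Big)=\dim\sum_{i\in I}W_i\qquad\text{for all }I\subseteq[m].
\]
It is \emph{$(m,t+1)$-linear} if it is $(m,0)$-linear, has an $(m,t)$-linear common information extension for every pair $A,B$, and has an $(m,t)$-linear copy extension over every $Y$.
\end{definition}

An \emph{entropy proof of width $m$ and depth $t$} starts from the hypothesis that $f$ obeys a scheme. It makes at most $t$ successive extensions as in Definition \ref{steps}. It then reasons from their defining equations, from Shannon's inequalities, and from inequalities valid for all arrangements of $m$ subspaces over $\F$. These may be used any number of times, with arbitrary subsets of the enlarged ground set substituted for the variables.

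Every conclusion of such a proof holds for every $(m,t)$-linear polymatroid obeying the scheme. The same is therefore true of anything deduced by combining such conclusions.

{\it Remark.} Take $\F=\overline{\mathbb{F}}_2$. Any arrangement is then defined over a finite field, so its dimension function is a positive multiple of an entropy function. Thus the permitted inequalities include all linear information inequalities in $m$ variables, whether or not they have yet been discovered.

\section{Constructing the Polymatroids: Main Definition and Strategy}\label{plan}

For a finite set $\cX$ and $X\subseteq\cX$, we regard $\F^X$ as the subspace of $\F^{\cX}$ of vectors supported on $X$.

\begin{definition}
A \emph{pseudo-code of range $N$} on $\cX$ assigns a subspace $\Rel(X)\subseteq\F^X$ to each $X\subseteq\cX$ with $|X|\leq N$, in such a way that
\[
\Rel(X)=\Rel(X')\cap\F^X\qquad\text{whenever }X\subseteq X'\text{ and }|X'|\leq N.
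\]
We write $V(X)=\F^X/\Rel(X)$. A set $X$ is \emph{independent} if $|X|\leq N$ and $\Rel(X)=0$.
\end{definition}

One should think of $\Rel(X)$ as the linear relations among the coordinates in $X$. There need not be any code on the whole of $\cX$ with exactly these relations. The condition says that $V(X)\rightarrow V(X')$ is injective. In particular, subsets of independent sets are independent.

\begin{theorem}\label{transfer}
Let $m\geq3$, $t\geq 0$ and $R\geq 1$ be integers. Suppose a pseudo-code on $\cX$ has range $N\geq(m+2t+1)R$, and has an independent set of size $R$. Partition $\cX$ into blocks $a(e)$, indexed by $e\in E$. For $A\subseteq E$ put $a(A)=\bigcup_{e\in A}a(e)$ and
\[
f(A)=\max\{|B| : B\subseteq a(A)\text{ is independent and }|B|\leq R\}.
\]
Then $f$ is an $(m,t)$-linear polymatroid of rank $R$.
\end{theorem}

Directly from the definition of $f$, we have
\begin{equation}\label{small}
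f(A)=\min\{R,\dim V(a(A))\}\qquad\text{if }|a(A)|\leq N.
\end{equation}

Given a scheme, we shall impose one linear equation with general coefficients for each recovery rule. There are far more equations than unknowns, so we cannot expect a non-zero solution. However, if the system expands, its short consequences form a pseudo-code of large range, with large independent sets. Theorem \ref{transfer} turns this into a polymatroid, and (\ref{small}) shows that the recovery rules are obeyed.

\section{Truncated Pseudo-codes are $(m,t)$-Linear}\label{models}

In this section we prove Theorem \ref{transfer}. Fix the pseudo-code and the integer $R$. For each $X\subseteq\cX$, choose once and for all a subset $\beta(X)\subseteq X$ which is as large as possible subject to being independent and of size at most $R$. Thus $|\beta(\cX)|=R$, and $\beta(B)=B$ if $B$ is independent of size at most $R$.

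\subsection{Models}

A \emph{placement} of a set $J\subseteq\cX$, with $|J|\leq N$, in a vector space $H$ is a linear map $V(J)\rightarrow H$. It assigns a vector to each point of $J$. If $U\subseteq J\subseteq J'$ and $|J'|\leq N$, then the placements of $J'$ extending a given placement of $U$ form an affine space. Since $V(J)\rightarrow V(J')$ is injective, restriction maps this space \emph{onto} the corresponding space for $J$. Hence images and preimages of non-empty open sets under restriction are non-empty and open. We use this throughout.

Extension steps will produce many copies of $\cX$. We give each copy an actual subspace in which to lie, but specify the positions of only a few of its points.

\begin{definition}
A \emph{model} consists of a finite-dimensional vector space $H$, together with:
\begin{enumerate}
\item[(i)] a finite set of \emph{sheets} $c$, each having an $R$-dimensional subspace $H_c\subseteq H$, a set $U_c\subseteq\cX$ with $|U_c|\leq N-R$, and a placement $\pi_c$ of $U_c$ in $H_c$;
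\item[(ii)] a finite set of \emph{auxiliary elements} $z$, each having a subspace $H_z\subseteq H$.
\end{enumerate}
Its \emph{size} is $\max_c|U_c|$. Its \emph{atoms} are the auxiliary elements and the pairs $(c,x)$, where $c$ is a sheet and $x\in\cX$.
\end{definition}

For a set $A$ of atoms, write $A_c=\{x:(c,x)\in A\}$. Given placements $\sigma_c$ in $H_c$ which extend $\pi_c$ and are defined on $\beta(A_c)$, put
\[
W_A(\sigma)=\sum_{z\in A}H_z+\sum_c\big\langle\sigma_c(\beta(A_c))\big\rangle.
\]
Let $g(A)$ be the maximum of $\dim W_A(\sigma)$. By the remarks above, we may compute it using placements of any sets $J_c\supseteq U_c\cup\beta(A_c)$ of size at most $N$, and it is attained for general $\sigma$.

We call the model \emph{regular} if $g(\{c\}\times B)=|B|$ for every sheet $c$ and every independent $B$ with $|B|\leq R$.

\begin{lemma}\label{base}
In a regular model, let $X\subseteq\cX$ and $J\supseteq U_c\cup\beta(X)$, with $|J|\leq N$. For a general placement $\sigma_c$ of $J$ extending $\pi_c$,
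\[
\sigma_c(X\cap J)\subseteq\langle\sigma_c(\beta(X))\rangle.
\]
If $|\beta(X)|<R$ this holds for every placement, and each $\sigma_c(x)$, for $x\in X\cap J$, is a combination of the vectors $\sigma_c(\beta(X))$ whose coefficients depend only on $x$ and $X$.
\end{lemma}

\begin{proof}
If $|\beta(X)|=R$, regularity shows that a general $\sigma_c$ sends $\beta(X)$ to a basis of $H_c$. Otherwise, for $x\in X\setminus\beta(X)$, the set $\beta(X)\cup\{x\}$ is not independent. A non-zero relation on it must involve $x$, and it belongs to $\Rel(J)$ if $x\in J$.
\end{proof}

\begin{proposition}\label{local}
Take a regular model of size at most $N-(m+1)R$, and sets of atoms $A^1,\ldots,A^m$. Put $J_c=U_c\cup\bigcup_i\beta(A^i_c)$. For general placements $\sigma_c$ of $J_c$ extending $\pi_c$,
\[
g\Big(\bigcup_{i\in I}A^i\Big)=\dim\sum_{i\in I}W_{A^i}(\sigma)\qquad\text{for all }I\subseteq[m].
\]
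In particular, $g$ is an $(m,0)$-linear polymatroid.
\end{proposition}

\begin{proof}
There are finitely many $I$, so we may treat one at a time. Put $A=\bigcup_{i\in I}A^i$ and $J'_c=J_c\cup\beta(A_c)$. Then $|J'_c|\leq N$. Take general placements $\sigma_c$ of the sets $J'_c$.

For $i\in I$ we have $\beta(A^i_c)\subseteq A_c$, so Lemma \ref{base} gives $W_{A^i}(\sigma)\subseteq W_A(\sigma)$. Conversely, each point of $\beta(A_c)$ lies in $A^i_c$ for some $i\in I$, and the same lemma puts its image in $W_{A^i}(\sigma)$. Thus
\[
W_A(\sigma)=\sum_{i\in I}W_{A^i}(\sigma).
\]
The left side has dimension $g(A)$, and the right side depends only on the restrictions to the $J_c$. This proves the formula.

Apply it to the three sets $A$, $B$ and $A\cap B$. It shows that $W_{A\cap B}\subseteq W_A\cap W_B$ and $g(A\cup B)=\dim(W_A+W_B)$. Hence $g$ is monotone and submodular.
\end{proof}

\subsection{Fixing the span of a set}

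The space $W_A(\sigma)$ usually moves with $\sigma$. Before intersecting it with another, or gluing along it, we must make it constant.

\begin{lemma}\label{fix}
Take a regular model of size at most $N-3R$, and sets of atoms $A,B$. Each $\pi_c$ can be extended to a placement $\pi'_c$ of
\[
U'_c=U_c\cup\beta(A_c)\cup\beta(B_c)
\]
so that the resulting model has the same function $g$. In particular it is regular.
\end{lemma}

\begin{proof}
Let $Z$ be any set of atoms. The sets $U'_c\cup\beta(Z_c)$ have size at most $N$. Among the tuples of their placements extending $(\pi_c)$, those with $\dim W_Z(\sigma)=g(Z)$ form a non-empty open set. Its image under restriction to the $U'_c$ is non-empty and open. Choose $(\pi'_c)$ in the intersection of these images over the finitely many $Z$. Then each $g(Z)$ is still attained in the new model, and it cannot have increased.
\end{proof}

After this operation $W_A(\sigma)$ and $W_B(\sigma)$ are independent of $\sigma$. We denote them by $W_A$ and $W_B$. The size of the model has grown by at most $2R$.

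\subsection{The extension steps}

A \emph{labelling} of a model by a set $E$ assigns a set $a(e)$ of atoms to each $e\in E$, so that every atom is used at least once. It defines a function $f(A)=g(a(A))$ on the subsets of $E$.

\begin{proposition}\label{induct}
A labelled regular model of size at most $N-(m+2t+1)R$ defines an $(m,t)$-linear polymatroid.
\end{proposition}

\begin{proof}
By Proposition \ref{local}, $f$ is an $(m,0)$-linear polymatroid. We use induction on $t$. For $t\geq1$, it suffices to realise each extension step by a labelled regular model whose size is larger by at most $2R$.

{\it Common information.} Let $A,B$ be the sets of atoms belonging to the two given subsets of $E$. Apply Lemma \ref{fix}. By Proposition \ref{local}, the spaces $W_A$, $W_B$ and $W_A+W_B$ have dimensions $g(A)$, $g(B)$ and $g(A\cup B)$. Add an auxiliary element $z$ with $H_z=W_A\cap W_B$, and a new label for it. Then
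\[
g(A\cup\{z\})=g(A),\qquad g(B\cup\{z\})=g(B),
\]
and $g(\{z\})=g(A)+g(B)-g(A\cup B)$. The values of $g$ on the old atoms are unchanged.

{\it Copying.} Let $Y$ be the set of atoms belonging to the subset over which we copy. Apply Lemma \ref{fix} with $A=B=Y$. Put
\[
H'=(H\oplus H)/\{(w,-w):w\in W_Y\}.
\]
The two natural maps $\iota,\iota^*:H\rightarrow H'$ are injective, and they agree on $W_Y$. Their images meet exactly in $\iota(W_Y)$.

Call a sheet $c$ \emph{shared} if $|\beta(Y_c)|=R$. In that case regularity gives $H_c\subseteq W_Y$. We define a model in $H'$ as follows. Each shared sheet is kept once, transported by $\iota$, and we set $c^*=c$. Every other sheet $c$ gives two sheets $c$ and $c^*$, transported by $\iota$ and $\iota^*$ respectively. Auxiliary elements are doubled in the same way. Label this model by $E\sqcup E^*$, giving $e^*$ the starred versions of the atoms of $e$.

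The atoms used by $E$ form a copy of the model we started from, as do those used by $E^*$. So the new model is regular, doubling has not changed its size, and the new function $f'$ extends $f$. Exchanging the two summands of $H\oplus H$ gives the required symmetry.

Since $|\beta(\cX)|=R$, the set of all old atoms spans, for general placements, the space $H_E=\sum_cH_c+\sum_zH_z$. This contains $W_Y$, so
\[
f'(E\cup E^*)=\dim(\iota H_E+\iota^*H_E)=2f(E)-g(Y).
\]

Finally, suppose $a(y)\subseteq Y$. We claim that for every choice of placements, the atoms of $y^*$ add nothing to the span of the atoms of $y$. On a shared sheet the atoms are identical. An auxiliary element of $a(y)$ has its subspace inside $W_Y$, so its two copies have the same image in $H'$. On a sheet which is not shared, Lemma \ref{base} writes the position of each point of $Y_c$ as a fixed combination of the vectors $\pi'_c(\beta(Y_c))$. These lie in $W_Y$, so the point has the same position on $c$ as on $c^*$. Hence $f'(\{y,y^*\})=f'(\{y\})$, and $f'$ is a copy extension.
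\end{proof}

{\it Remark.} After $t$ steps there may be $2^t$ sheets, and $H$ may have exponentially large dimension. The loss is only linear in $t$ because the range of the pseudo-code restricts each sheet separately.

\begin{proof}[Proof of Theorem \ref{transfer}]
Take one sheet, with $H=H_c=\F^R$ and $U_c=\emptyset$, and no auxiliary elements. An independent set may be placed arbitrarily, so $g(X)=|\beta(X)|$ and the model is regular. Label it by the given blocks and apply Proposition \ref{induct}.
\end{proof}

\section{Expanding Systems of Equations Give Pseudo-codes}\label{expansion}

Let $\cE$ be a finite set, whose elements we call equations. Suppose each $\epsilon\in\cE$ has a non-empty support $\Gamma(\epsilon)\subseteq\cX$. For $\cF\subseteq\cE$, let $\Gamma(\cF)$ be the union of the supports.

\begin{definition}
Let $s\geq1$ be an integer and let $0<\gamma\leq1$. The system is \emph{$(s,\gamma)$-expanding} if $|\Gamma(\cF)|\geq(1+\gamma)|\cF|$ whenever $|\cF|\leq2s$.
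\end{definition}

Let $\mathbb{A}$ be the affine space of $\cE\times\cX$ matrices $P$ over $\F$ with $P_{\epsilon,x}=0$ for $x\notin\Gamma(\epsilon)$. For $\cF\subseteq\cE$ and $X\subseteq\cX$, put
\[
K(\cF,X)=\{y\in\F^{\cF}: yP\in\F^X\}.
\]
These are the combinations of the equations in $\cF$ in which all unknowns outside $X$ cancel.

\begin{lemma}\label{kernel}
For general $P\in\mathbb{A}$, the following holds for all non-empty $\cF$ and all $X$. If $K(\cF,X)$ contains a vector with support exactly $\cF$, then
\[
\dim K(\cF,X)=|\cF|-|\Gamma(\cF)\setminus X|.
\]
\end{lemma}

\begin{proof}
It is enough to treat one pair $(\cF,X)$. Consider
\[
Z=\{(y,P)\in(\F^\times)^{\cF}\times\mathbb{A}: yP\in\F^X\}.
\]
For fixed $y$, the conditions on $P$ are $(yP)_x=0$ for $x\in\Gamma(\cF)\setminus X$. These are non-zero linear conditions on different columns, so they are independent. Hence $Z$ is a vector bundle over a torus, and is irreducible of dimension $\dim\mathbb{A}+|\cF|-|\Gamma(\cF)\setminus X|$. The general fibre of $Z\rightarrow\mathbb{A}$ is therefore empty or of the stated dimension. That fibre is the open subset of $K(\cF,X)$ consisting of vectors of full support.
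\end{proof}

Fix such a $P$, with $P_{\epsilon,x}\neq0$ for all $x\in\Gamma(\epsilon)$. Call $y\in\F^{\cE}$ \emph{short} if it has at most $s$ non-zero entries.

\begin{proposition}[cf.\ \cite{Grig,Schoen}]\label{pseudo}
Suppose the system is $(s,\gamma)$-expanding, and let $N=\lfloor\gamma s\rfloor$. Then
\[
\Rel(X)=\{yP: y\text{ is short and }yP\in\F^X\}
\]
defines a pseudo-code of range $N$.
\end{proposition}

\begin{proof}
The compatibility for $X\subseteq X'$ is clear, as is closure under scalars. We must check closure under addition when $|X|\leq N$. Let $y\neq0$ be a sum of two short vectors, with $yP\in\F^X$. Its support $\cF$ has at most $2s$ elements. By Lemma \ref{kernel}, $|\Gamma(\cF)\setminus X|<|\cF|$, so
\[
(1+\gamma)|\cF|\leq|\Gamma(\cF)|<|\cF|+|X|\leq|\cF|+\gamma s.
\]
Thus $|\cF|<s$, and $y$ is short.
\end{proof}

\begin{proposition}\label{indep}
If in addition $|\cX|\geq N+s$, this pseudo-code has an independent set of size $N$.
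\end{proposition}

\begin{proof}
Let $I$ be a largest independent set, and suppose $|I|<N$. For each $x\notin I$ there is a short $y_x$ such that $y_xP$ is supported on $I\cup\{x\}$ and is non-zero at $x$. The vectors $y_x$ are linearly independent, since the vectors $y_xP$ are.

For non-empty $X\subseteq\cX\setminus I$, let $\cF_X$ be the union of the supports of the $y_x$ with $x\in X$. These vectors lie in $K(\cF_X,I\cup X)$, and a general combination of them has support $\cF_X$. So Lemma \ref{kernel} gives
\[
|X|\leq|\cF_X|-|\Gamma(\cF_X)\setminus(I\cup X)|.
\]
It follows that $|\cF_X|\geq|X|$, and that
\begin{equation}\label{deficit}
|\Gamma(\cF_X)|-|\cF_X|\leq|I|<\gamma s.
\end{equation}
Now enlarge $X$ one point at a time. Each step adds at most $s$ equations to $\cF_X$, and at least $s$ points are available. So at some stage $s\leq|\cF_X|\leq2s$. Expansion then makes the left side of (\ref{deficit}) at least $\gamma s$, a contradiction.
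\end{proof}

{\it Remark.} General coefficients allow us to use an expansion factor only slightly larger than $1$. We never need an unknown which occurs in just one equation of $\cF$. This is what gives the sharp exponents below.

\section{The Construction Completed}\label{finish}

\subsection{Statement of theorems}\label{statements}

\begin{theorem}\label{lcc}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$ and $3\leq q\leq n^{1/3}$, and put $\gamma=\min\{1,q/\log n\}$. There is a $q$-correction scheme on $[n]$, with $|M_i|=\lfloor(n-1)/q\rfloor$ for all $i$, which for every $m\geq3$ and $t\geq0$ is obeyed by an $(m,t)$-linear matroid of rank
\[
\left\lfloor\frac{\gamma\,n^{1-1/(q-1)}}{5000\,(m+t)}\right\rfloor.
\]
A uniformly random scheme with families of this size has the property with probability $1-O(n^{-1/2})$.
\end{theorem}

Together with Theorem \ref{upper}, this settles the power of the method of \cite{DGGW}.

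\begin{corollary}\label{barrier}
Fix $q\geq3$ and $0<\delta<1/q$.
\begin{enumerate}
\item[(i)] The maximum of $\LP$ over $q$-correction schemes on $[n]$ of tolerance $\delta$ is $n^{1-1/(q-1)}$, up to a power of $\log n$.
\item[(ii)] For fixed $\varepsilon>0$, entropy proofs of width $m$ and depth $t$ can bound the dimension by $n^{1-1/(q-1)-\varepsilon}\geq 1$ for all such schemes only if $m+t=\Omega(n^{\varepsilon}/\log n)$.\hfill$\Box$
\end{enumerate}
\end{corollary}

{\it Remark.} For $q=\lceil\log n\rceil$ and bounded $m,t$, the rank in Theorem \ref{lcc} is $\Omega(n)$. So proofs of bounded width and depth cannot exclude locally correctable codes of constant rate with logarithmically many queries.

\begin{theorem}\label{ldc}
For each $q\geq2$ there are $c>0$ and $n_1$ with the following property. Let $n\geq n_1$, $b\geq1$, $m\geq3$ and $t\geq0$ be integers, with $m+t\leq\sqrt n$ and $(q,b)\neq(2,1)$. There is a $(q,k,n)$-decoding scheme, obeyed with symbol size $b$ by an $(m,t)$-linear polymatroid, such that:
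\begin{enumerate}
\item[(i)] if $b\geq\log n$, then $\displaystyle k\geq c\,b\Big(\frac{n}{m+t}\Big)^{1-1/q}$;
\item[(ii)] if $b<\log n$, then $\displaystyle k\geq c\,b\Big(\frac{n}{(m+t)\log n}\Big)^{1-1/(q-1/b)}$.
\end{enumerate}
\end{theorem}

For bounded $m$ and $t$, part (i) matches Proposition \ref{kt} up to a constant. We do not claim that the exponent in (ii) is optimal for fixed $b$.

A code obeying a decoding scheme gives a $q$-server protocol for private information retrieval. To learn bit $i$, the user chooses $S\in M_i$ uniformly, and asks server $j$ for the $b$-bit symbol at the point of $S$ in row $j$. Each query is uniform in $[n]$, whatever the value of $i$. The total communication is $q(\lceil\log n\rceil+b)$ bits.

\begin{corollary}\label{pir}
Fix $q\geq2$. Entropy proofs of width and depth $k^{o(1)}$, applied to the $k$ data bits and the answers to all possible queries, cannot give a lower bound greater than
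\[
\Big(\frac{q^2}{q-1}+o(1)\Big)\log k
\]
for the communication of all $q$-server protocols.
\end{corollary}

\begin{proof}
Take $b=\lceil\sqrt{\log n}\,\rceil$ and $m+t=n^{o(1)}$ in Theorem \ref{ldc}(ii). This gives $k\geq n^{1-1/q-o(1)}$, while $b=o(\log n)$.
\end{proof}

{\it Remark.} For two servers the constant is $4$, which is the bound of Mann \cite{Mann}. Wehner and de Wolf \cite{WdW} obtain the constant $5$ by a quantum argument, so their theorem has no proof of the kind considered here.

\subsection{Locally correctable matroids}

\begin{proof}[Proof of Theorem \ref{lcc}]
Put $h=\lfloor(n-1)/q\rfloor$, $\theta=1-1/(q-1)$ and $s=\lfloor n^\theta/2000\rfloor$. Choose the $M_i$ independently and uniformly among the families of $h$ disjoint $q$-subsets of $[n]\setminus\{i\}$. Let $\cX=[n]$, and take one equation for each pair $(i,S)$ with $S\in M_i$, having support $S\cup\{i\}$.

{\it Step 1.} We show that the system is $(s,\gamma)$-expanding with probability at least $1-1/s$. If it is not, then for some $1\leq j\leq2s$ there are $j$ equations supported in a set $J$ of size $v=\lfloor(1+\gamma)j\rfloor$. Note that $v\leq2j\leq n/500$.

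Fix $J$. There are at most $v(ev/q)^q$ pairs $(i,S)$ with $S\cup\{i\}\subseteq J$. Suppose $l$ disjoint subsets of $J$ are known to lie in $M_i$. The conditional probability that a further given subset does so is at most
\[
(h-l)\Big/\binom{n-1-lq}{q}\leq n\Big(\frac{2q}{n}\Big)^q,
\]
since $lq\leq v$. So $J$ supports $j$ equations with probability at most
\[
\Big(\frac{e}{j}\cdot v\Big(\frac{ev}{q}\Big)^q\cdot n\Big(\frac{2q}{n}\Big)^q\Big)^j
\leq\Big(2en\Big(\frac{4ej}{n}\Big)^q\Big)^j.
\]
As $n^\gamma\leq2^q$, the number of sets $J$ is at most
\[
(en/j)^{(1+\gamma)j}\leq(e^22^qn/j)^j.
\]
Hence the probability of failure for this $j$ is at most $\rho_j^{\,j}$, where
\[
\rho_j=2e^3(8e)^q\,n\Big(\frac jn\Big)^{q-1}
\leq\frac12\Big(\frac{1000j}{n^\theta}\Big)^{q-1}\leq\frac12\cdot\frac{j}{2s}.
\]
Here we used $4e^3(8e)^q\leq1000^{q-1}$, which holds for $q\geq3$. The total probability of failure is at most $\sum_{j\geq1}2^{-j}j/(2s)=1/s$. This is $O(n^{-1/2})$, since $\theta\geq1/2$.

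{\it Step 2.} Suppose the system is expanding, and put $N=\lfloor\gamma s\rfloor$. We have $\gamma n^\theta\geq3\sqrt n/\log n$ for large $n$. So for a suitable absolute $n_0$,
\[
N\geq\gamma n^\theta/2500,\qquad N\geq q+1,\qquad n\geq N+s.
\]
Propositions \ref{pseudo} and \ref{indep} give a pseudo-code of range $N$ with an independent set of size $N$.

Let $R$ be the rank in the statement. If $R=0$, take the zero matroid. Otherwise $(m+2t+1)R\leq2(m+t)R\leq N$, and we may apply Theorem \ref{transfer} with single points as blocks. We obtain an $(m,t)$-linear matroid of rank $R$.

If $S\in M_i$, the equation $(i,S)$ gives an element of $\Rel(S\cup\{i\})$ which is non-zero at $i$. Thus $\dim V(S\cup\{i\})=\dim V(S)$, and by (\ref{small}) the set $S$ spans $i$.
\end{proof}

\subsection{Locally decodable polymatroids}

\begin{proof}[Proof of Theorem \ref{ldc}]
Put $L=m+2t+1\leq2(m+t)$, and
\[
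(\gamma,\alpha)=
\begin{cases}
(1,\ q-1)&\text{in case (i)},\\
(1/\log n,\ q-1-1/b)&\text{in case (ii)}.
\end{cases}
\]
In both cases $\alpha\geq1/2$. For a constant $0<c_0\leq1/16$, to be chosen depending only on $q$, set
\[
w=\gamma n/L,\qquad k=\lfloor c_0\,b\,w^{\alpha/(\alpha+1)}\rfloor,\qquad s=\lceil Lk/\gamma\rceil.
\]
Since $w\geq\sqrt n/(2\log n)$, for large $n$ we have $k\geq qb+1$. The asserted lower bounds on $k$ then hold with $c=c_0/4$.

Choose the partitions $M_1,\ldots,M_k$ independently and uniformly. Let $\cX$ consist of one unknown for each $i\in[k]$ and a block of $b$ unknowns for each point of $Q$. For each $S\in M_i$, take an equation supported on $i$ and the $qb$ unknowns belonging to $S$.

{\it Step 1.} We show that with positive probability, for every $1\leq j\leq2s$, any $j$ equations involve at least
\[
u=(1+\gamma)j/b
\]
points of $Q$. This is automatic if $u<1$, so suppose $u\geq1$. Since $s\leq2Lk/\gamma$,
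\begin{equation}\label{ubound}
\frac un\leq\frac{8k}{bw}\leq8c_0\,w^{-1/(\alpha+1)}\leq\frac12.
\end{equation}

There are at most $(eqn/u)^u$ sets $J\subseteq Q$ of size $\lfloor u\rfloor$. For each, at most $ku^q$ possible pairs $(i,S)$ have $S\subseteq J$. A partition $M_i$ is given by $q-1$ independent uniform permutations of $[n]$. So, by (\ref{ubound}), any $j$ specified pairs inside $J$ all occur with probability at most $(2/n)^{(q-1)j}$. The probability of failure for this $j$ is therefore at most $\rho_j^{\,j}$, where
\[
\rho_j=\Big(\frac{eqn}{u}\Big)^{(1+\gamma)/b}\cdot\frac{eku^q}{j}\Big(\frac2n\Big)^{q-1}.
\]

In case (i) we have $(n/u)^{2/b}\leq4$. In case (ii) we have $(n/u)^{\gamma/b}\leq2$. As $u/j\leq2/b$, in either case there is a constant $C$, depending only on $q$, with
\[
\rho_j\leq C\,\frac kb\Big(\frac un\Big)^{\alpha}\leq Cc_0(8c_0)^\alpha\leq Cc_0.
\]
Choose $c_0\leq1/(3C)$. The total probability of failure is then at most $\sum_{j\geq1}3^{-j}=1/2$.

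{\it Step 2.} Fix a scheme as in Step 1. Every set $\cF$ of at most $2s$ equations satisfies
\begin{equation}\label{strong}
|\Gamma(\cF)\setminus[k]|\geq(1+\gamma)|\cF|.
\end{equation}
In particular the system is $(s,\gamma)$-expanding. Proposition \ref{pseudo} gives a pseudo-code of range $N=\lfloor\gamma s\rfloor\geq Lk$.

The set $[k]$ is independent. Indeed, a non-zero short $y$ with $yP\in\F^{[k]}$ would have a support $\cF$ with $|\Gamma(\cF)\setminus[k]|<|\cF|$, by Lemma \ref{kernel}. This contradicts (\ref{strong}).

Apply Theorem \ref{transfer} with $R=k$, using the blocks indexed by $[k]\sqcup Q$. We obtain an $(m,t)$-linear polymatroid $f$, with $f(I)=|I|$ for $I\subseteq[k]$ and $f(\{x\})\leq b$ for $x\in Q$. The equation belonging to $S\in M_i$ has a non-zero coefficient at $i$, and its support has size $qb+1\leq N$. So $S$ spans $i$ by (\ref{small}), and $f$ obeys the scheme.
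\end{proof}

\end{document}
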